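\documentclass[11pt, onecolumn]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amsfonts,amssymb,cite}
\newcommand{\E}{\mathbb{E}}
\newcommand{\nn}{\nonumber\\}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Def}{Definition}

\begin{document}
\title{The Capacity Region of the General\\ Poisson Broadcast Channel to First Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the two-receiver Poisson broadcast channel without assuming that either receiver is stronger than the other. We show that if the contrast ratios of the receivers are bounded and differ by a factor $e^d$, then the capacity region, with common and private messages, is within a relative error $o(d)$ of Marton's inner bound. This covers all gains whenever the dark currents are large compared with the received signals. The gap to the UV outer bound can be of order $d$, so to first order it is the inner bound that is correct. The same conclusion holds for all binary-input broadcast channels with similar receivers and bounded likelihood ratios. The converse rests on a rigidity theorem that is uniform in the blocklength: if two messages are nearly independent given the output of a noisy binary-input channel, then nearly every input symbol is determined by the output and one of the two messages.
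\end{abstract}

\section{Introduction}

In the Poisson broadcast channel, a transmitter chooses an optical intensity $X_0^T$ with values in $[0,1]$, and two direct-detection receivers observe Poisson processes with rates $a_yX_0^T+\lambda_y$ and $a_zX_0^T+\lambda_z$. The capacity with one receiver has long been known \cite{Kabanov,Davis,Wyner}. The capacity region with two is still open.

The known results on private messages all come from ranking the receivers. Lapidoth, Telatar, and Urbanke \cite{LTU} found when the channel is degraded. Kim, Nachman, and El Gamal \cite{Kim} showed that superposition coding is optimal under several weaker orderings. Shende and Wagner \cite{SW} treated ordered receivers, and degraded message sets, directly in continuous time. There remains a range of parameters in which one receiver is better at low intensities and the other at high intensities. In that range Kim \emph{et al.} exhibited a gap between Marton's inner bound \cite{Marton} and the UV outer bound \cite{NEG}.

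The same gap is a long-standing difficulty for binary-input broadcast channels in general \cite{GA,GJNW}. For these channels, Geng, Jog, Nair, and Wang \cite{GJNW} proved that Marton's sum rate is attained by \emph{randomized time division}. In this scheme a codeword decoded by both receivers announces which of them owns each input symbol. Their inequality concerns one channel use, and so does not give a converse. Nair \cite{Nair} proved a local tensorization property, which concerns small perturbations of the one-letter optimizer. The auxiliary-receiver method of Gohari and Nair \cite{GN} improves on the UV bound, and is tight for certain sums of channels \cite{GLN}. Recently, Huang, Liu, and Liu \cite{HLL} showed that Marton's bound is not tight in general, using nonbinary inputs. Salek and Smith \cite{SS} gave a general characterization of the capacity region, with unbounded auxiliary alphabets. To our knowledge, none of these results locates the capacity of the Poisson channel inside the gap, even asymptotically.

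The goal of this paper is to locate it to first order in the difference between the receivers. Call $1+a_u/\lambda_u$ the \emph{contrast ratio} of receiver $u$, and let $d$ be the distance between the logarithms of the two contrast ratios. The gain of Marton's bound over superposition coding and its distance from the UV bound can both be of order $d$. We prove that the capacity region is within $o(d)$ of the randomized time-division region (Theorem~\ref{Th:Poisson}). For example, suppose that the receivers have the same capacity $C$ and that $a_u/\lambda_u\to0$. Then the sum capacity is
\[
C\Big(1+\frac{d}{18\sqrt3}+o(d)\Big).
\]
Superposition coding gives only $C$, and the UV bound is at least $C(1+d/24-o(d))$. We derive the result from one for general binary-input channels (Theorem~\ref{Th:Binary}).

The main step is to show that \emph{every} code for two similar receivers has the structure of randomized time division (Theorem~\ref{Th:Rigid}). Suppose that many input symbols were uncertain to an observer who knows the first message, and also to one who knows the second. We replace a few outputs by samples drawn from the second observer's posterior. This barely affects how well the second message can be decoded from the output alone. It does make that message harder to decode for the first observer, who ends up worse off than someone who knows no message at all. That is impossible.

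Some ingredients of this argument are borrowed. Changing a joint law while keeping the marginal that matters to a decoder goes back to Sato \cite{Sato}. The resampled output is an auxiliary receiver in the spirit of \cite{GN}, but it depends on the code and on the channel noise. We control its effect through the Lipschitz continuity of a log-likelihood, as Polyanskiy and Wu did for interference channels \cite{PW}. Using a monotone potential to find a noise level at which posteriors are stable is familiar from pinning arguments \cite{Montanari}.

We do not determine the capacity region exactly for a fixed $d>0$. Our error term is smaller than $d$ only by a power of $\log(1/d)$, and we need positive dark currents.

\section{Preliminaries}

Logarithms are natural, and $\one\{\mathsf E\}$ is the indicator of $\mathsf E$. We write $\E[f;\mathsf E]=\E[f\one\{\mathsf E\}]$ and
\[
\sigma(x)=x(1-x).
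\]
For a vector $G^n$, the vector with the $i$th coordinate removed is $G_{\sim i}$.

A \emph{channel} $Q$ is a pair $Q_0,Q_1$ of strictly positive probability mass functions on a finite set. For $x\in[0,1]$ let $Q_x=(1-x)Q_0+xQ_1$ and
\begin{align}
\phi(x)=\sum_gQ_x(g)\log Q_x(g),\qquad \psi(x)=x\phi(1)+(1-x)\phi(0)-\phi(x).
\label{EQ:psi}
\end{align}
Thus $\psi(x)$ is the mutual information of a Bernoulli$(x)$ input, and
\begin{align}
\phi'(x)=\sum_g(Q_1(g)-Q_0(g))\log Q_x(g),\qquad
\phi''(x)=\sum_g\frac{(Q_1(g)-Q_0(g))^2}{Q_x(g)}.
\label{EQ:deriv}
\end{align}
If $X\in[0,1]$ and $G$ has conditional law $Q_X$ given $(X,F)$, then
\begin{align}
I(X;G|F)=\E[\phi(X)]-\E[\phi(\E[X|F])].
\label{EQ:MI}
\end{align}
When $X$ is binary, this equals $\E[\psi(\E[X|F])]$.

\begin{Def}
For $\gamma>0$ and $L\ge1$, a channel is \emph{$(\gamma,L)$-regular} if $\gamma\le\phi''\le L\gamma$ on $[0,1]$.
\end{Def}

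If $Q_0\ne Q_1$ and $1/L\le Q_1/Q_0\le L$, then $Q$ is $(\min\phi'',L)$-regular. Since $\psi''=-\phi''$ and $\psi(0)=\psi(1)=0$, a regular channel satisfies
\begin{align}
\frac{\gamma}{2}\sigma(x)\le\psi(x)\le\frac{L\gamma}{2}\sigma(x)\le\frac{L\gamma}{8}.
\label{EQ:psi_bound}
\end{align}

The \emph{$s$-mixture} of $Q$ and $Q'$ uses $Q'$ with probability $s$ and $Q$ otherwise, and reveals which one it used. Its functions $\psi$ and $\phi''$ are the corresponding averages. Erasing the output of $Q'$ with probability $1-s$ is the special case in which $Q$ has a single output symbol.

The following is a form of the area theorem \cite{AKtB}. It plays the role that the Csisz\'ar sum identity usually plays.

\begin{Lemma}
\label{Le:Area}
Let $F$ be finite valued and $X^n\in\{0,1\}^n$. Let $G^n(s)$ be obtained by sending each $X_i$ independently through the $s$-mixture of $Q$ and $Q'$. Then
\[
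\frac{d}{ds}I(X^n;G^n(s)|F)=\sum_{i=1}^n\E\big[(\psi_{Q'}-\psi_Q)(\E[X_i|F,G_{\sim i}(s)])\big].
\]
\end{Lemma}
\begin{IEEEproof}
The proof is in the Appendix.
\end{IEEEproof}

\section{Channel Model}

A \emph{binary-input broadcast channel} is memoryless, with input $X^n\in\{0,1\}^n$ and outputs $Y^n$ and $Z^n$. Its marginal channels are $Q^y$ and $Q^z$. For $u\in\{y,z\}$, we write $\phi_u$ and $\psi_u$ for the functions (\ref{EQ:psi}) of $Q^u$.

The \emph{Poisson broadcast channel} takes a measurable waveform $X_0^T$ with values in $[0,1]$. Receiver $u$ observes a Poisson process with rate $a_uX_0^T+\lambda_u$, where $a_u,\lambda_u>0$. Following \cite{SW}, we set
\[
\phi_u(x)=(a_ux+\lambda_u)\log(a_ux+\lambda_u),
\]
and we define $\psi_u$ from $\phi_u$ as in (\ref{EQ:psi}).

In both models the capacity to receiver $u$ is $C_u=\max\psi_u$, and we write
\[
\Phi=\phi_y-\phi_z,\qquad\Psi=\psi_y-\psi_z.
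\]

\subsection{Encoding and Decoding}

The messages $M_0$, $M_y$, and $M_z$ are independent and uniform on finite sets, and the encoder maps them to an input. The first receiver estimates $U=(M_0,M_y)$, and the second estimates $V=(M_0,M_z)$. We denote the sum of their error probabilities by $P_e$.

A triple $(R_0,R_y,R_z)$ is \emph{achievable} if $P_e\to0$ for a sequence of codes of growing length $n$ whose message sets have sizes $\lceil e^{nR_0}\rceil$, $\lceil e^{nR_y}\rceil$, and $\lceil e^{nR_z}\rceil$. For the Poisson channel, $T$ replaces $n$. The capacity region $\cC$ is the closure of the set of achievable triples.

\subsection{Randomized Time Division}

Let $W$ take values in a finite set that is partitioned into $\cW_y$ and $\cW_z$. Attach a number $p_w\in[0,1]$ to each value $w$, and let $p=\E[p_W]$. Define
\[
J_u=\psi_u(p)-\E[\psi_u(p_W)],\qquad K_u=\E[\psi_u(p_W);W\in\cW_u].
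\]

\begin{Def}
For $\delta\ge0$, the region $\cR(\delta)$ consists of the non-negative triples that satisfy, for some such $W$,
\begin{align}
R_0&\le\min(J_y,J_z),\label{EQ:R1}\\
R_0+R_u&\le J_u+K_u,\qquad u\in\{y,z\},\label{EQ:R2}\\
R_0+R_y+R_z&\le\min(J_y,J_z)+K_y+K_z+\delta.\label{EQ:R3}
\end{align}
\end{Def}

The randomized time-division region is $\cR(0)$. The constraints depend on $W$ only through $p$ and the four numbers $\E[\psi_u(p_W);W\in\cW_{u'}]$. By Carath\'eodory's theorem, six values of $W$ suffice. We may therefore pass to convergent subsequences of choices of $W$, and $\cR(\delta)$ is closed.

\section{Rigidity of Binary Codes}

Note that $\sigma(\E[X_i|F])$ is the conditional variance of the bit $X_i$ given $F$. The next theorem says that, for most $i$, one of two such variances is small.

\begin{Theorem}[Rigidity]
\label{Th:Rigid}
Let $U$ and $V$ be finite valued, and let $X^n\in\{0,1\}^n$ be a function of $(U,V)$. Let $G^n$ be the output of $n$ independent uses of a $(\gamma,L)$-regular channel $Q$ with input $X^n$. Suppose that, for an integer $N\ge2$,
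\[
I(U;V|G^n)\le n\gamma N^{-N}.
\]
Then
\[
\frac1n\sum_{i=1}^n\E\Big[\min\big\{\sigma(\E[X_i|U,G_{\sim i}]),\ \sigma(\E[X_i|V,G_{\sim i}])\big\}\Big]\le4L^{1/3}N^{-1/6}.
\]
\end{Theorem}

\begin{IEEEproof}
\emph{1) Choice of a window.}
Let $T_1,\dots,T_n$ be uniform on $[0,1]$, independent of each other and of everything else. Let $G^\theta$ be the vector $G^n$ with every coordinate for which $T_i>\theta$ erased. Define
\[
A_i^\theta=\E[X_i|U,G^\theta_{\sim i}],\qquad B_i^\theta=\E[X_i|V,G^\theta_{\sim i}].
\]
Conditioning also on $T^n$ changes neither quantity, so both are martingales in $\theta$. The function
\[
m(\theta)=\frac1n\sum_i\E[\sigma(A_i^\theta)+\sigma(B_i^\theta)]
\]
is therefore non-increasing, with values in $[0,1/2]$. Hence for some $j\in\{0,\dots,N-1\}$, the levels $\theta_0=1-N^{-j}$ and $\theta_1=1-N^{-j-1}$ satisfy
\begin{align}
\frac1n\sum_i\E\big[(A_i^{\theta_1}-A_i^{\theta_0})^2+(B_i^{\theta_1}-B_i^{\theta_0})^2\big]=m(\theta_0)-m(\theta_1)\le\frac1N.
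\label{EQ:stable}
\end{align}
Let $h=\theta_1-\theta_0$, and note that $N^{-N}\le1-\theta_1\le2h/N$. Then
\begin{align}
I(U;V|G^{\theta_1})&\stackrel{(a)}{\le}I(U;V|G^n)+I(X^n;G^n)-I(X^n;G^{\theta_1})\nn
&\stackrel{(b)}{\le}n\gamma N^{-N}+n(1-\theta_1)\frac{L\gamma}{8}\nn
&\le\gamma hn\cdot\frac{3L}{N}.
\label{EQ:small}
\end{align}
Here, (a) follows from the chain rule and $I(U;G^n|G^{\theta_1})\le I(X^n;G^n|G^{\theta_1})$, and\\
(b) follows from Lemma~\ref{Le:Area} and (\ref{EQ:psi_bound}).

Write $A_i=A_i^{\theta_0}$ and $B_i=B_i^{\theta_0}$. We will bound
\[
\omega=\frac1n\sum_i\E\big[|X_i-A_i|\,|X_i-B_i|\big].
\]

\emph{2) Resampling.}
Let $S=\{i:\theta_0<T_i\le\theta_1\}$, and let $\Sigma$ be the pair consisting of $S$ and $\{i:T_i\le\theta_0\}$. For $\kappa\in[0,1]$, form $\tilde G(\kappa)$ from $G^{\theta_1}$ as follows. Independently for each $i\in S$, with probability $\kappa$, replace $G_i$ by a fresh sample from $Q_{B_i}$. We will use three facts.
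\begin{enumerate}
\item[(F1)] Given $(U,V,G^{\theta_0},\Sigma)$, the symbols $\tilde G_i(\kappa)$, $i\in S$, are independent with laws $Q_{\tilde X_i}$, where $\tilde X_i=X_i+\kappa(B_i-X_i)$.
\item[(F2)] On $\{i\in S\}$, the pair $(B_i,\tilde G_{\sim i}(\kappa))$ is a function of $(V,G^{\theta_1}_{\sim i},\Sigma)$ and of independent randomization.
\item[(F3)] The event $\{i\in S\}$ has probability $h$. It is independent of $(U,V,G^n,T_{\sim i})$, which determines $X_i$ and all $A_i^\theta$ and $B_i^\theta$.
\end{enumerate}

\emph{3) The effect on a decoder that does not know $U$.}
Let $\mu(v|g^n)=P(V=v|G^{\theta_1}=g^n)$ be the posterior under the original law. It is positive for all $v$ in the support of $V$. Define
\[
f(\kappa)=\E[-\log\mu(V|\tilde G(\kappa))].
\]
Then $f(0)=H(V|G^{\theta_1})$. Since relative entropy is non-negative, $H(V|\tilde G(\kappa),\Sigma)\le f(\kappa)$. By (F1) and the product rule,
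\[
f'(\kappa)=\sum_i\E[(X_i-B_i)D_i;\,i\in S],\qquad
D_i=\sum_g(Q_1(g)-Q_0(g))\log\mu(V|\tilde G_{\sim i}(\kappa),g),
\]
where $g$ occupies the $i$th coordinate. Bayes' rule gives
\[
\mu(v|g_{\sim i},g)=P(V=v|G^{\theta_1}_{\sim i}=g_{\sim i})\,\frac{Q_\beta(g)}{Q_\alpha(g)},
\]
where $\beta=\E[X_i|V=v,G^{\theta_1}_{\sim i}=g_{\sim i}]$ and $\alpha=\E[X_i|G^{\theta_1}_{\sim i}=g_{\sim i}]$. By (\ref{EQ:deriv}), $D_i$ has the form $\phi'(\beta)-\phi'(\alpha)$, and so $|D_i|\le L\gamma$. Thus
\begin{align*}
f'(\kappa)&\stackrel{(a)}{=}\sum_i\E[(B_i^{\theta_1}-B_i)D_i;\,i\in S]\\
&\stackrel{(b)}{\le}L\gamma h\sum_i\E\big[|B_i^{\theta_1}-B_i|\big]\\
&\stackrel{(c)}{\le}\gamma hn\cdot\frac{L}{\sqrt N}.
\end{align*}
Here, (a) follows by conditioning on the variables listed in (F2), given which $X_i$ has mean $B_i^{\theta_1}$,\\
(b) follows from (F3), and\\
(c) follows from (\ref{EQ:stable}) and the Cauchy--Schwarz inequality.

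Integrating,
\begin{align}
H(V|\tilde G(\kappa),\Sigma)\le H(V|G^{\theta_1})+\gamma hn\cdot\frac{L\kappa}{\sqrt N}.
\label{EQ:Vside}
\end{align}

\emph{4) The effect on a decoder that knows $U$.}
Let $\tilde A_i=\E[\tilde X_i|U,G^{\theta_0}_{\sim i}]$. Taylor's theorem and convexity give
\begin{align*}
\E[\phi(\tilde X_i)]&\le\E[\phi(X_i)]+\kappa\E[(B_i-X_i)\phi'(X_i)]+L\gamma\kappa^2/2,\\
\E[\phi(\tilde A_i)]&\ge\E[\phi(A_i)]+\E[(\tilde A_i-A_i)\phi'(A_i)]
=\E[\phi(A_i)]+\kappa\E[(B_i-X_i)\phi'(A_i)].
\end{align*}
Because $X_i$ is an endpoint of $[0,1]$, the differences $X_i-A_i$ and $X_i-B_i$ cannot have opposite signs. Therefore
\begin{align}
(X_i-B_i)(\phi'(X_i)-\phi'(A_i))\ge\gamma|X_i-A_i|\,|X_i-B_i|.
\label{EQ:sign}
\end{align}
The information supplied by the resampled window satisfies
\begin{align}
H(V|U,G^{\theta_0})-H(V|U,\tilde G(\kappa),\Sigma)
&=I\big(V;(\tilde G_i(\kappa))_{i\in S}\,\big|\,U,G^{\theta_0},\Sigma\big)\nn
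&\stackrel{(a)}{\le}h\sum_i\E[\phi(\tilde X_i)-\phi(\tilde A_i)]\nn
&\stackrel{(b)}{\le}h\sum_i\E[\psi(A_i)]-\gamma hn\Big(\kappa\omega-\frac{L\kappa^2}{2}\Big).
\label{EQ:fake}
\end{align}
For (a), the conditional independence in (F1) bounds the mutual information by a sum over $i\in S$, whose terms we evaluate by (\ref{EQ:MI}) and (F3).\\
For (b), we use the two expansions above and (\ref{EQ:sign}).

For the original window,
\begin{align}
H(V|U,G^{\theta_0})-H(V|U,G^{\theta_1})
&\stackrel{(a)}{=}\int_{\theta_0}^{\theta_1}\sum_i\E[\psi(A_i^\theta)]\,d\theta\nn
&\stackrel{(b)}{\ge}h\sum_i\E[\psi(A_i^{\theta_1})]\nn
&\stackrel{(c)}{\ge}h\sum_i\E[\psi(A_i)]-\gamma hn\cdot\frac{L}{2N}.
\label{EQ:real}
\end{align}
Here, (a) follows from Lemma~\ref{Le:Area}, since $I(V;G^\theta|U)=I(X^n;G^\theta|U)$,\\
(b) follows from Jensen's inequality, and\\
(c) follows from $\psi''\ge-L\gamma$, the martingale property, and (\ref{EQ:stable}).

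\emph{5) Conclusion.}
Take $\kappa=N^{-1/2}$. Combining (\ref{EQ:Vside}), (\ref{EQ:fake}), and (\ref{EQ:real}), and then using (\ref{EQ:small}),
\begin{align*}
0&\le H(V|\tilde G(\kappa),\Sigma)-H(V|U,\tilde G(\kappa),\Sigma)\\
&\le I(U;V|G^{\theta_1})+\gamma hn\Big(\frac{L\kappa}{\sqrt N}+\frac{L\kappa^2}{2}+\frac{L}{2N}-\kappa\omega\Big)\\
&\le\gamma hn\Big(\frac{5L}{N}-\frac{\omega}{\sqrt N}\Big).
\end{align*}
Hence $\omega\le5L/\sqrt N$.

It remains to return from level $\theta_0$ to level $1$. For any $\eta>0$,
\[
\min\{\sigma(A_i^1),\sigma(B_i^1)\}\le\sigma(A_i^1)\one\{\sigma(A_i)\le\eta\}+\sigma(B_i^1)\one\{\sigma(B_i)\le\eta\}+\frac{\sigma(A_i)\sigma(B_i)}{4\eta^2}.
\]
By the conditional Jensen inequality, each of the first two terms has mean at most $\eta$. Also $\sigma(A_i)\le|X_i-A_i|$ and $\sigma(B_i)\le|X_i-B_i|$. The quantity in the theorem is therefore at most $2\eta+\omega/(4\eta^2)$. Choosing $\eta=L^{1/3}N^{-1/6}$ completes the proof.
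\end{IEEEproof}

The upper bound on $\phi''$ cannot be dropped. Let $X=UV$ for independent fair bits $U$ and $V$, and let $P(G=1|X)=\Delta X$. This models a short interval without dark current. Then $\phi''\ge\Delta$ and $I(U;V|G)=O(\Delta^2)$, yet both conditional variances equal $1/4$ when $U=V=1$.

\section{Binary-Input Broadcast Channel with Similar Receivers}

\begin{Theorem}
\label{Th:Binary}
Let $Q^y$ and $Q^z$ be $(\gamma,L)$-regular, and suppose that $|\Phi''|\le\epsilon\gamma$ on $[0,1]$. If $N\ge2$ is an integer and $0<\epsilon\le N^{-N}$, then
\[
\cR(0)\subseteq\cC\subseteq\cR\big(2L^{1/6}N^{-1/12}\,\epsilon\gamma\big).
\]
\end{Theorem}

As $\epsilon\to0$ we may take $N$ of order $\log(1/\epsilon)/\log\log(1/\epsilon)$. For fixed $L$ the error is then $o(\epsilon)\gamma$. The bound does not depend on the output alphabets, which need not be the same for the two receivers.

\subsection{Achievability}

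Marton's inner bound with a common message (\cite{Marton}; see \cite[Theorem 1]{HLL} for this form) says the following. For any auxiliary variables $(W,U',V')$ jointly distributed with $X$, the region $\cC$ contains the non-negative triples with
\begin{gather*}
R_0\le J,\qquad R_0+R_y\le I(U',W;Y),\qquad R_0+R_z\le I(V',W;Z),\\
R_0+R_y+R_z\le J+I(U';Y|W)+I(V';Z|W)-I(U';V'|W),
\end{gather*}
where $J=\min\{I(W;Y),I(W;Z)\}$. Let $X$ be Bernoulli$(p_W)$ given $W$. Take $(U',V')=(X,0)$ on $\cW_y$ and $(U',V')=(0,X)$ on $\cW_z$. This gives (\ref{EQ:R1})--(\ref{EQ:R3}) with $\delta=0$.

\subsection{Converse}
\label{Sec:Converse}

Fix a code of length $n$, and let $R_0,R_y,R_z$ denote its exact rates. Define
\[
\xi=\frac1n\big(H(U|Y^n)+H(V|Z^n)\big),\qquad p=\frac1n\sum_i\E[X_i].
\]
Fano's inequality gives
\begin{align}
n\xi\le2\log2+nP_e(R_0+R_y+R_z).
\label{EQ:Fano}
\end{align}
Let $G^n(s)$ be the output of the $s$-mixture of $Q^z$ and $Q^y$. Choose $i$ uniformly from $\{1,\dots,n\}$ and $s$ uniformly from $(0,1)$, independently of each other and of the messages, and set
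\[
X=X_i,\qquad A=\E[X_i|U,G_{\sim i}(s)],\qquad B=\E[X_i|V,G_{\sim i}(s)].
\]
The conditional expectations are computed for fixed $i$ and $s$. As functions of the observations they do not depend on $s$, so $A$ and $B$ take finitely many values. They satisfy $\E[X|A]=A$ and $\E[X|B]=B$.

The next lemma is essentially the UV bound \cite{NEG}, with the coordinates taken in random order.

\begin{Lemma}
\label{Le:UV}
For every binary-input broadcast channel and every code,
\begin{align}
R_0+R_y&\le\psi_y(p)-\E[\psi_y(A)]+\xi,\label{EQ:UV1}\\
R_0+R_z&\le\psi_z(p)-\E[\psi_z(B)]+\xi,\label{EQ:UV2}\\
R_0+R_y+R_z&\le\psi_y(p)-\E[\Psi(A)]+\xi,\label{EQ:UV3}\\
R_0+R_y+R_z&\le\psi_z(p)+\E[\Psi(B)]+\xi,\label{EQ:UV4}\\
\E[\psi_y(A)]+\E[\psi_z(B)]&\le R_y+R_z.\label{EQ:UV5}
\end{align}
\end{Lemma}
\begin{IEEEproof}
The proof is in the Appendix.
\end{IEEEproof}

We now use Theorem~\ref{Th:Rigid} to merge $A$ and $B$ into one auxiliary variable. Let $\tau=2L^{1/6}N^{-1/12}$. We will prove the following statement.
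\begin{quote}
$(\ast)$ If $\xi\le\epsilon\gamma/2$, then there is a $W$ for which (\ref{EQ:R1})--(\ref{EQ:R3}) hold with $\delta=\tau\epsilon\gamma$, after $\xi$ is added to each right-hand side.
\end{quote}

The assumption on $\Phi''$ implies
\begin{align}
|\Psi(x)|\le\frac{\epsilon\gamma}{2}\sigma(x)\le\frac{\epsilon\gamma}{8}.
\label{EQ:Psi}
\end{align}
We have $I(V;G^n(s))=I(X^n;G^n(s))-I(X^n;G^n(s)|V)$. By Lemma~\ref{Le:Area}, its derivative in $s$ is at most $n\epsilon\gamma/4$ in absolute value. Hence for every $s$,
\[
I(U;V|G^n(s))\le H(V|G^n(s))\le H(V|Z^n)+\frac{n\epsilon\gamma}{4}\le n\gamma N^{-N}.
\]
Each mixture is $(\gamma,L)$-regular, so Theorem~\ref{Th:Rigid} gives $\E[\min\{\sigma(A),\sigma(B)\}]\le\tau^2$. Define the events
\[
\mathsf A=\{\sigma(A)>\tau\},\qquad\mathsf B=\{\sigma(B)>\tau\}.
\]
Markov's inequality gives $P(\mathsf A\cap\mathsf B)\le\tau$.

For a function $f$ on $[0,1]$, write $\langle f\rangle=\E[f(A);\mathsf A]+\E[f(B);\mathsf B]$. Since $\langle x\rangle=\E[X;\mathsf A]+\E[X;\mathsf B]$, and similarly for $1-x$,
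\begin{align}
\langle x\rangle\le p+\tau,\qquad\langle1-x\rangle\le1-p+\tau.
\label{EQ:mass}
\end{align}
Moreover, for $u\in\{y,z\}$,
\begin{align}
\langle\psi_u\rangle\stackrel{(a)}{\le}R_y+R_z+\frac{\epsilon\gamma}{8}\stackrel{(b)}{\le}\psi_u(p)-R_0+\xi+\frac{\epsilon\gamma}{4}.
\label{EQ:info}
\end{align}
Here, (a) follows from (\ref{EQ:UV5}) and (\ref{EQ:Psi}), and\\
(b) follows from (\ref{EQ:UV3}), (\ref{EQ:UV4}), and (\ref{EQ:Psi}).

Let $t$ be the largest number in $[0,1]$ such that
\begin{align}
t\langle x\rangle\le p,\qquad t\langle1-x\rangle\le1-p,\qquad t\langle\psi_u\rangle\le\psi_u(p)-R_0+\xi,\quad u\in\{y,z\}.
\label{EQ:t}
\end{align}
The value $t=0$ is feasible by (\ref{EQ:UV1}) and (\ref{EQ:UV2}). If $t<1$, one of these constraints holds with equality. Subtract it from the matching inequality in (\ref{EQ:mass}) or (\ref{EQ:info}), and use $\sigma(x)\le\min\{x,1-x,2\psi_u(x)/\gamma\}$. In every case, including $t=1$, we get
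\begin{align}
(1-t)\langle\sigma\rangle\le\max(\tau,\epsilon/2)=\tau.
\label{EQ:loss}
\end{align}

Now define $W$ as follows.
\begin{itemize}
\item For each value $a$ of $A$ with $\sigma(a)>\tau$, the set $\cW_z$ has a point of probability $tP(A=a)$ with $p_w=a$.
\item For each value $b$ of $B$ with $\sigma(b)>\tau$, the set $\cW_y$ has a point of probability $tP(B=b)$ with $p_w=b$.
\item The set $\cW_y$ has two more points, with $p_w=1$ and $p_w=0$. Their probabilities are $p-t\langle x\rangle$ and $1-p-t\langle1-x\rangle$.
\end{itemize}
By (\ref{EQ:t}) this is a probability distribution, and $\E[p_W]=p$.

We check the three constraints. First, $J_u=\psi_u(p)-t\langle\psi_u\rangle\ge R_0-\xi$ by (\ref{EQ:t}). Second, by (\ref{EQ:UV1}),
\[
J_y+K_y=\psi_y(p)-t\E[\psi_y(A);\mathsf A]\ge R_0+R_y-\xi.
\]
Third,
\begin{align*}
J_y+K_y+K_z&=\psi_y(p)-t\E[\Psi(A);\mathsf A]\\
&\stackrel{(a)}{\ge}\psi_y(p)-\E[\Psi(A)]-\frac{\epsilon\gamma}{2}\big(\E[\sigma(A);\mathsf A^c]+(1-t)\langle\sigma\rangle\big)\\
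&\stackrel{(b)}{\ge}R_0+R_y+R_z-\xi-\tau\epsilon\gamma.
\end{align*}
Here, (a) follows from (\ref{EQ:Psi}), and\\
(b) follows from (\ref{EQ:UV3}), (\ref{EQ:loss}), and the definition of $\mathsf A$.

The bounds on $J_z+K_z$ and $J_z+K_y+K_z$ follow in the same way from (\ref{EQ:UV2}) and (\ref{EQ:UV4}). This proves $(\ast)$.

For an achievable triple, (\ref{EQ:Fano}) shows that $\xi\to0$ along the sequence of codes. Passing to a convergent subsequence of the choices of $W$ completes the converse.

\section{General Poisson Broadcast Channel}

For the Poisson channel, define
\[
L=\max_{u\in\{y,z\}}\Big(1+\frac{a_u}{\lambda_u}\Big),\qquad
d=\Big|\log\frac{1+a_y/\lambda_y}{1+a_z/\lambda_z}\Big|.
\]

\begin{Theorem}[Capacity region to first order]
\label{Th:Poisson}
Let $a_y,a_z,\lambda_y,\lambda_z>0$. If $N\ge2$ is an integer and $Ld<N^{-N}$, then
\[
\cR(0)\subseteq\cC\subseteq\cR(\delta),\qquad\delta=16L^{7/6}N^{-1/12}\,d\,\min(C_y,C_z).
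\]
In particular, if $d\to0$ with $L$ bounded, we may take $\delta=o(d)\min(C_y,C_z)$.
\end{Theorem}

There is no separate condition on the gains. The asymptotic statement applies whenever $a_y/\lambda_y$ and $a_z/\lambda_z$ have a common finite limit, which may be zero.

We use Wyner's discretization \cite{Wyner,LTU}. In the \emph{$\Delta$-channel}, the input is $0$ or $1$ throughout each slot of length $\Delta$, and each receiver records whether the slot contains an arrival. Its functions $\phi_{u,\Delta}$ satisfy, by (\ref{EQ:deriv}),
\begin{align}
\frac{\phi_{u,\Delta}''(x)}{\Delta}\to\frac{a_u^2}{a_ux+\lambda_u}=\phi_u''(x)
\label{EQ:limit}
\end{align}
uniformly on $[0,1]$ as $\Delta\to0$. Consequently $\psi_{u,\Delta}/\Delta\to\psi_u$ uniformly.

\subsection{Achievability}

A code for the $\Delta$-channel is a code for the Poisson channel. Fix a triple in $\cR(0)$, together with its $W$, and let $0<\eta<1$. For small $\Delta$, the triple multiplied by $(1-\eta)\Delta$ satisfies (\ref{EQ:R1})--(\ref{EQ:R3}) for the $\Delta$-channel, with the same $W$ and $\delta=0$. The triple multiplied by $1-\eta$ is thus in $\cC$. Now let $\eta\to0$.

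\subsection{Converse}

\begin{Lemma}[\hspace{0pt}\cite{Wyner,LTU}]
\label{Le:Wyner}
Consider a code of duration $T$ with error probability $P_e$, and let $\eta>0$. For infinitely many $n$, the $(T/n)$-channel has a code of length $n$ with the same message sets and error probability at most $P_e+\eta$.
\end{Lemma}
\begin{IEEEproof}
A short proof is included in the Appendix.
\end{IEEEproof}

Take an achievable triple. Lemma~\ref{Le:Wyner} and (\ref{EQ:Fano}) give a sequence of codes for $\Delta$-channels with $\Delta\to0$ and $\xi/\Delta\to0$, whose rates divided by $\Delta$ converge to the triple. There are two cases.

Suppose first that $\Phi''$ has no zero in $[0,1]$. This is the less noisy case of \cite{Kim,SW}; say $\Phi''>0$. By (\ref{EQ:limit}), $\Psi$ is concave for the $\Delta$-channel when $\Delta$ is small. For that channel take $W=p_W=B$, with $\cW_z$ empty. Then $J_z\le J_y$ by Jensen's inequality. Hence (\ref{EQ:UV1}), (\ref{EQ:UV2}), and (\ref{EQ:UV4}) give (\ref{EQ:R1})--(\ref{EQ:R3}) with $\delta=0$, up to $\xi$. Dividing by $\Delta$ and passing to a subsequence shows that the triple is in $\cR(0)$.

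Suppose next that $\Phi''(x_0)=0$ for some $x_0\in[0,1]$. The functions $1/\phi_y''$ and $1/\phi_z''$ are affine and agree at $x_0$, so the range of one on $[0,1]$ contains the range of the other. Also $\phi_u''(0)/\phi_u''(1)=1+a_u/\lambda_u$. With $\gamma=\min_{u,x}\phi_u''(x)$, we therefore have
\[
\gamma\le\phi_u''\le L\gamma,\qquad\gamma\le8\psi_u(1/2)\le8C_u,\qquad u\in\{y,z\}.
\]
The function $\log(\phi_y''/\phi_z'')$ is monotone and vanishes at $x_0$, and its values at $0$ and $1$ differ by $d$. It is thus at most $d$ in absolute value, and $|\Phi''|\le Ld\gamma$.

Choose any $L'>L$ and $\epsilon\in(Ld,N^{-N}]$, and then choose $\gamma'<\gamma$ close enough to $\gamma$. By (\ref{EQ:limit}), for small $\Delta$ the $\Delta$-channel satisfies the hypotheses of Theorem~\ref{Th:Binary} with parameters $(\Delta\gamma',L',\epsilon)$. Eventually $\xi\le\epsilon\Delta\gamma'/2$, so $(\ast)$ applies. Dividing by $\Delta$ and passing to a subsequence shows that the triple is in $\cR(2(L')^{1/6}N^{-1/12}\epsilon\gamma)$. Letting $L'\downarrow L$ and $\epsilon\downarrow Ld$ completes the proof.

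\section{Sum Capacity}

We now evaluate the largest value of $R_y+R_z$ in two cases where the receivers have equal capacities. Superposition coding cannot then exceed the single-user capacity, because one receiver decodes both messages.

The largest sum rate allowed by (\ref{EQ:R3}) with $\delta=0$ is
\begin{align}
\max_W\ \min\big\{\psi_y(p)-\E[\Psi(p_W);W\in\cW_z],\ \psi_z(p)+\E[\Psi(p_W);W\in\cW_y]\big\}.
\label{EQ:sum}
\end{align}
It is attained in $\cR(0)$, at $R_0=0$ and $R_z=K_z$. Averaging the two terms shows that (\ref{EQ:sum}) is at most
\begin{align}
\tfrac12\max(\psi_y+\psi_z)+\tfrac12\max|\Psi|.
\label{EQ:sum_ub}
\end{align}
We compare with the UV bound \cite{NEG} in the form
\begin{gather*}
R_y\le I(U';Y),\qquad R_z\le I(V';Z),\\
R_y+R_z\le\min\{I(U';Y)+I(X;Z|U'),\ I(V';Z)+I(X;Y|V')\}.
\end{gather*}
For the Poisson channel it is evaluated in the limit of the $\Delta$-channel, as in \cite{Kim}.

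\begin{Corollary}
\label{Co:Poisson}
Consider Poisson broadcast channels with $C_y=C_z=C$ and $d>0$. As $a_y/\lambda_y\to0$ and $a_z/\lambda_z\to0$, the sum capacity is
\[
C\Big(1+\frac{d}{18\sqrt3}+o(d)\Big),
\]
while the sum rate of the UV bound is at least $C(1+d/24-o(d))$.
\end{Corollary}

\begin{IEEEproof}
Write $r_u=a_u/\lambda_u$, and assume that $r_y>r_z$. All $o(1)$ terms below are uniform in $x$. Since $L\to1$, we have $\phi_u''=8C(1+o(1))$ and $\psi_u=4C\sigma\cdot(1+o(1))$. The derivative of $\log(\phi_y''/\phi_z'')$ is
\[
-\frac{r_y-r_z}{(1+r_yx)(1+r_zx)}=-d\,(1+o(1)).
\]
Because $C_y=C_z$, the function $\Phi''$ vanishes at some $x_0\in[0,1]$. Thus $\Phi''(x)=8Cd\,(x_0-x+o(1))$. Integrating twice,
\[
\Psi(x)=\tfrac43Cd\,\sigma(x)\,(3x_0-1-x+o(1)).
\]
Now $\Psi\ge0$ at the maximizer of $\psi_y$, and $\Psi\le0$ at the maximizer of $\psi_z$. Both maximizers tend to $1/2$. Hence $x_0\to1/2$ and
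\begin{align}
\Psi(x)=\tfrac23Cd\,\big(\sigma(x)(1-2x)+o(1)\big).
\label{EQ:cubic}
\end{align}
The extreme values of $\sigma(x)(1-2x)$ are $\pm1/(6\sqrt3)$, at $x=1/2\mp1/(2\sqrt3)$. So (\ref{EQ:sum_ub}) is at most $C(1+d/(18\sqrt3)+o(d))$.

For the matching lower bound, let $p$ maximize $\psi_z$. By (\ref{EQ:cubic}), $\psi_y(p)=C(1+o(d))$. Let $W$ have two equally likely values, with $p_w=p-1/(2\sqrt3)$ on $\cW_y$ and $p_w=p+1/(2\sqrt3)$ on $\cW_z$. Both terms in (\ref{EQ:sum}) then equal $C(1+d/(18\sqrt3)+o(d))$. Theorem~\ref{Th:Poisson} gives the first claim.

For the UV bound, keep this $p$ and fix $q\in(3/4,1)$. Let $\E[X|U']$ take values in $\{0,q\}$, and let $\E[X|V']$ take values in $\{1-q,1\}$. Each individual rate bound is $(2q-1+o(1))C$, so their sum exceeds $C$ by a constant factor. By (\ref{EQ:cubic}), each sum-rate bound is
\[
C\big(1+\tfrac13(1-q)(2q-1)d+o(d)\big).
\]
Letting $q\downarrow3/4$ gives the second claim.
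\end{IEEEproof}

The UV bound thus overstates the gain over superposition coding by a factor of at least $3\sqrt3/4\approx1.30$ in this limit. Our second example is a noisy version of the binary skew-symmetric channel studied in \cite{NEG,GA,GJNW}.

\begin{Corollary}
Fix $c\in(0,1)$, and let $Y$ and $Z$ be binary with
\[
P(Y=1|X=x)=\frac{1-c}{2}+cx+\eta,\qquad P(Z=1|X=x)=\frac{1-c}{2}+cx-\eta.
\]
Let $C$ be the capacity of the binary symmetric channel obtained at $\eta=0$. As $\eta\downarrow0$, the sum capacity is
\[
C+\eta\max_{0\le m\le1}\Big(m\log\frac{1+c}{1-c}-\log\frac{1+cm}{1-cm}\Big)+o(\eta).
\]
\end{Corollary}

\begin{IEEEproof}
Theorem~\ref{Th:Binary} applies with fixed $\gamma$ and $L$ and with $\epsilon=O(\eta)$, so it suffices to evaluate (\ref{EQ:sum}). Expanding in $\eta$, with $m=2x-1$,
\[
\Psi(x)=2\eta\Big(m\log\frac{1+c}{1-c}-\log\frac{1+cm}{1-cm}\Big)+O(\eta^2).
\]
The first-order terms cancel in $\psi_y+\psi_z$. Hence $\frac12\max(\psi_y+\psi_z)$ and $\psi_y(1/2)=\psi_z(1/2)$ are both $C+O(\eta^2)$. The upper bound follows from (\ref{EQ:sum_ub}). For the lower bound, let $x^*$ maximize $\Psi$. Take two equally likely values of $W$, with $p_w=x^*$ on $\cW_y$ and $p_w=1-x^*$ on $\cW_z$, and use $\Psi(1-x)=-\Psi(x)$.
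\end{IEEEproof}

\appendix[Proofs of Lemmas]

\begin{IEEEproof}[Proof of Lemma~\ref{Le:Area}]
Give coordinate $i$ its own mixing probability $s_i$. The mutual information is then a polynomial in $(s_1,\dots,s_n)$. By the chain rule and (\ref{EQ:MI}),
\[
I(X^n;G^n|F)=I(X^n;G_{\sim i}|F)+\E\big[((1-s_i)\psi_Q+s_i\psi_{Q'})(\E[X_i|F,G_{\sim i}])\big].
\]
The law of $(F,X^n,G_{\sim i})$ does not depend on $s_i$. Differentiate in $s_i$, sum over $i$, and set every $s_i$ equal to $s$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{Le:UV}]
We have
\begin{align}
n(R_0+R_y)=H(U)&=I(X^n;Y^n)-I(X^n;Y^n|U)+H(U|Y^n)\nn
&\le n\psi_y(p)-I(X^n;Y^n|U)+H(U|Y^n).
\label{EQ:A1}
\end{align}
Let $Y^n(s)$ be obtained from $G^n(s)$ by erasing the coordinates that used $Q^z$. Then
\begin{align}
I(X^n;Y^n|U)\stackrel{(a)}{=}\int_0^1\sum_i\E\big[\psi_y(\E[X_i|U,Y_{\sim i}(s)])\big]\,ds\stackrel{(b)}{\ge}n\E[\psi_y(A)].
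\label{EQ:A2}
\end{align}
Here, (a) is Lemma~\ref{Le:Area} for erasures, and\\
(b) follows from Jensen's inequality, since $\psi_y$ is concave.

Together, (\ref{EQ:A1}) and (\ref{EQ:A2}) give (\ref{EQ:UV1}). Next,
\[
nR_z=H(V|U)\le I(X^n;Z^n|U)+H(V|Z^n),
\]
and Lemma~\ref{Le:Area} gives $I(X^n;Y^n|U)-I(X^n;Z^n|U)=n\E[\Psi(A)]$. Adding the last display to (\ref{EQ:A1}) gives (\ref{EQ:UV3}). Exchanging the receivers gives (\ref{EQ:UV2}) and (\ref{EQ:UV4}).

Finally, $I(X^n;Y^n|U)\le H(M_z)=nR_z$, so (\ref{EQ:A2}) gives $\E[\psi_y(A)]\le R_z$. Likewise $\E[\psi_z(B)]\le R_y$, and (\ref{EQ:UV5}) follows.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{Le:Wyner}]
Divide $[0,T]$ into $2^k$ equal intervals. As $k\to\infty$, the $\sigma$-fields generated by a receiver's counts in these intervals increase to the $\sigma$-field of its whole output. The message sets are finite. By martingale convergence, for some $k$ the maximum a posteriori decoders based on the counts have total error probability at most $P_e+\eta/2$. Fix this $k$ and these decoders.

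Let $n$ be a multiple of $2^k$, and let $\Delta=T/n$. If a codeword has integral $\iota$ over one of the intervals, replace it there by $\lfloor\iota/\Delta\rfloor$ slots with input $1$, followed by slots with input $0$. The number of slots in the interval that contain an arrival is a sum of two independent binomial variables. As $n\to\infty$, it converges in total variation to the original Poisson count. Given the messages, different intervals are independent. Applying the fixed decoders to these numbers therefore gives error probability at most $P_e+\eta$ for all large $n$.
\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{Kabanov}
Y.~Kabanov, ``The capacity of a channel of the Poisson type,'' \emph{Theory Probab. Appl.}, vol.~23, pp.~143--147, 1978.

\bibitem{Davis}
M.~Davis, ``Capacity and cutoff rate for Poisson-type channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~26, no.~6, pp.~710--715, 1980.

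\bibitem{Wyner}
A.~D. Wyner, ``Capacity and error exponent for the direct detection photon channel, Parts I and II,'' \emph{IEEE Trans. Inf. Theory}, vol.~34, no.~6, 1988.

\bibitem{LTU}
A.~Lapidoth, I.~E. Telatar, and R.~Urbanke, ``On wide-band broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, no.~12, pp.~3250--3258, 2003.

\bibitem{Kim}
H.~Kim, B.~Nachman, and A.~El~Gamal, ``Superposition coding is almost always optimal for the Poisson broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~4, pp.~1782--1794, 2016.

\bibitem{SW}
N.~V. Shende and A.~B. Wagner, ``The stochastic-calculus approach to multi-receiver Poisson channels,'' arXiv:1708.04258, 2017.

\bibitem{Marton}
K.~Marton, ``A coding theorem for the discrete memoryless broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~25, no.~3, pp.~306--311, 1979.

\bibitem{NEG}
C.~Nair and A.~El~Gamal, ``An outer bound to the capacity region of the broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, no.~1, pp.~350--355, 2007.

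\bibitem{GA}
A.~A. Gohari and V.~Anantharam, ``Evaluation of Marton's inner bound for the general broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~2, 2012.

\bibitem{GJNW}
Y.~Geng, V.~Jog, C.~Nair, and Z.~V. Wang, ``An information inequality and evaluation of Marton's inner bound for binary input broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~7, 2013.

\bibitem{Nair}
C.~Nair, ``On Marton's achievable region: Local tensorization for product channels with a binary component,'' in \emph{Proc. Information Theory and Applications Workshop}, 2020.

\bibitem{GN}
A.~Gohari and C.~Nair, ``Outer bounds for multiuser settings: The auxiliary receiver approach,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, no.~2, 2022.

\bibitem{GLN}
A.~Gohari, Y.~Liu, and C.~Nair, ``The capacity region for classes of sum-broadcast channels,'' arXiv:2606.12839, 2026.

\bibitem{HLL}
M.~Huang, Y.~Liu, and Y.~Liu, ``Sub-optimality of Marton's inner bound for the two-receiver broadcast channel,'' arXiv:2608.19869, 2026.

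\bibitem{SS}
F.~Salek and G.~Smith, ``A single-letter characterization of the broadcast channel capacity region,'' arXiv:2612.20853, 2026.

\bibitem{Sato}
H.~Sato, ``An outer bound to the capacity region of broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, no.~3, pp.~374--377, 1978.

\bibitem{PW}
Y.~Polyanskiy and Y.~Wu, ``Wasserstein continuity of entropy and outer bounds for interference channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~7, 2016.

\bibitem{Montanari}
A.~Montanari, ``Estimating random variables from random sparse observations,'' \emph{Eur. Trans. Telecommun.}, vol.~19, no.~4, 2008.

\bibitem{AKtB}
A.~Ashikhmin, G.~Kramer, and S.~ten Brink, ``Extrinsic information transfer functions: Model and erasure channel properties,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, no.~11, 2004.

\end{thebibliography}
\end{document}
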